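\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\proof}{\noindent\textit{Proof:} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1:}\ }
\newcommand{\topic}[1]{\medskip\noindent\textit{#1}}

\newtheorem{definition}{Definition}[section]
\newtheorem{thm}[definition]{Theorem}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{cor}[definition]{Corollary}
\numberwithin{equation}{section}

\title{Invariant graphs of critical cocycles and minimality of the critical Harper map}
\author{Claude}
\date{Autonomous unpublished manuscript}

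\begin{document}
\maketitle

\begin{abstract}
We show that the projective action of every critical analytic quasiperiodic $\SL(2,\R)$-cocycle homotopic to a constant has exactly one invariant probability measure, and that this measure lives on a measurable invariant graph. This confirms, in general form, a prediction of J\"ager and Keller about the critical Harper map. Contrary to their second prediction, we prove that this map is minimal for the golden mean and for all frequencies outside a set of Hausdorff dimension less than one.
\end{abstract}

\section{Introduction}

A smooth circle diffeomorphism without periodic points is minimal. For quasiperiodically forced circle diffeomorphisms, J\"ager and Keller \cite{JK} proved that the corresponding hypothesis, the absence of regular invariant graphs, implies topological transitivity, and they asked whether it implies minimality. They expected a negative answer and proposed an explicit real-analytic candidate, the \emph{critical Harper map}
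\begin{equation}\label{harper}
T(\theta,x)=\Bigl(\theta+\omega,\ \frac{-1}{x+2\cos 2\pi\theta}\Bigr),\qquad (\theta,x)\in\T^1\times\PP^1(\R).
\end{equation}
Guided by numerical experiments, they made two predictions. First, $T$ should be \emph{parabolic}: it should have a single invariant probability measure, carried by a measurable invariant graph (see also \cite{DJKR}). Second, $T$ should be transitive but not minimal. We know of no earlier proof or disproof of either. The transitive non-minimal examples of B\'eguin, Crovisier, J\"ager and Le Roux \cite{BCJL} have low regularity, and Bjerkl\"ov's proof of minimality for certain Schr\"odinger cocycles \cite{Bj} uses a large Lyapunov exponent. The exponent of (\ref{harper}) is zero.

The first prediction turns out to be an instance of a general law. Avila \cite{Av} divides analytic cocycles with zero exponent into subcritical and critical ones, according to whether or not the exponent stays zero when the phase is slightly complexified. In Section~\ref{graphs} we prove (Theorem~\ref{parabolic}):
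\begin{quote}\itshape
For every irrational frequency, the projective action of every critical analytic $\SL(2,\R)$-cocycle homotopic to a constant is uniquely ergodic, and its invariant measure is carried by a simple measurable invariant graph.
\end{quote}
This covers the critical almost Mathieu cocycle at every energy in the spectrum. It locates all critical cocycles in the measurable classification of Thieullen \cite{Th} and of Arnold, Cong and Oseledets \cite{ACO}. The idea of renormalizing at a Lebesgue point of an invariant structure is due to Avila and Krikorian \cite{AK1,AK2}, who treat cocycles that are $L^2$-conjugate to rotations. Here no integrability is available, and we must also exclude pairs of invariant lines, for which the renormalized matrices may be unbounded.

The second prediction is false for most frequencies. Section~\ref{minimality} contains the following result (Theorem~\ref{minimal}).
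\begin{quote}\itshape
There is a constant $N_0$ such that the critical Harper map is minimal whenever $2\omega$ has infinitely many partial quotients $\geq N_0$. It is also minimal for $\omega=(\sqrt5-1)/2$.
\end{quote}
The frequencies not covered are of bounded type and form a set of Hausdorff dimension less than one. For them we obtain transitivity, but we do not decide minimality.

The proof uses a renormalization of the Harper cocycle, set up in Section~\ref{renormalization}. Its principle is the monodromization method of Buslaev and Fedotov \cite{BF}; exact formulas of this kind are known for other models \cite{FK,FS}, and reversible golden mean renormalization of the almost Mathieu cocycle was studied by Koch and Koci\'c \cite{Ko,KK}. What we need is uniform control near one special fibre, on which time reversal acts as a rotation. This control comes from constructing the change of coordinates as a matrix outer function.

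\section{Invariant graphs of critical cocycles}\label{graphs}

Throughout, $\omega$ is irrational, $\T^1=\R/\Z$ and $\PP=\PP^1(\R)\subset\PP^1(\C)$. We write $e_1,e_2$ for the coordinate directions and $\|\cdot\|$ for the operator norm. Note that $\|g^{-1}\|=\|g\|\geq1$ if $|\det g|=1$.

In this section $A:\T^1\to\SL(2,\R)$ is real-analytic and homotopic to a constant. Its projective action is $T_A(\theta,v)=(\theta+\omega,A(\theta)v)$, and $A_n(\theta)$ is the matrix of $T_A^n$, $n\in\Z$. The function
\[
L(y)=\lim_{n\to\infty}\frac1n\int_{\T^1}\log\|A_n(\theta+iy)\|\,d\theta
\]
is defined, even and convex near $y=0$.

\begin{definition}[Critical cocycles, invariant pairs]
(a) $A$ is critical if $L(0)=0$ and $L(y)\geq\kappa|y|$ near $0$ for some $\kappa>0$. It is subcritical if $L$ vanishes near $0$.

(b) An invariant pair is a measurable family $Q(\theta)$ of two-point subsets of $\PP^1(\C)$, each invariant under complex conjugation, with $A(\theta)Q(\theta)=Q(\theta+\omega)$ almost everywhere.
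\end{definition}
By the quantization of the acceleration \cite{Av}, every cocycle with $L(0)=0$ is critical or subcritical. The almost Mathieu cocycle $\bigl(\begin{smallmatrix}E-2\cos2\pi\theta&-1\\1&0\end{smallmatrix}\bigr)$ is critical for all $E$ in the spectrum, since $L(0)=0$ by \cite{BJ} and $L(y)\geq2\pi|y|$ by Herman's subharmonicity argument \cite{He}. Up to a change of coordinates, (\ref{harper}) is the case $E=0$.

The following reduction is standard, compare \cite{Th,ACO}.

\begin{lem}\label{reduction}
If there is no invariant pair, then $T_A$ has exactly one invariant probability measure, and it is carried by the graph of a measurable function $\varphi:\T^1\to\PP$.
\end{lem}
\proof Let $\mu$ be an invariant probability measure with fibre measures $\mu_\theta$. The mass $w$ of the largest atom of $\mu_\theta$ is invariant, hence almost surely constant. If $w<\frac12$, the $\mu_\theta$-average of the Busemann functions has a unique minimum $p(\theta)$ in the upper half plane (the conformal barycentre, cf.\ \cite{DE}), and $\{p,\bar p\}$ is an invariant pair. Two atoms of mass $\frac12$ also form an invariant pair. So $\mu_\theta$ has a unique largest atom $\varphi(\theta)$, and $\varphi$ is an invariant graph. If $w<1$, the same reasoning applied to the rest of $\mu$ gives a second invariant graph, and so again a pair. Hence $w=1$. Finally, two invariant graphs either agree almost everywhere or form an invariant pair. \qed

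\topic{Limits at typical phases.} The next lemma replaces the integrability assumption of \cite{AK1}. It gives no bound on the matrices, but it shows that they form a normal family after normalization.

\begin{lem}\label{normal}
There is $C=C(A)$ with the following property. If $N\geq1$, $|n|\leq N$ and $t\geq C$, then for all $\theta\in\T^1$ outside a set of measure $C/t$,
\[
\|A_n(\theta+z/N)\|\leq C\,\|A_n(\theta)\|\,e^{t|z|+t^2|z|^2}\qquad(z\in\C,\ |z|\leq N/C).
\]
\end{lem}
\proof Take an entry of $A_n$, and add $1$ to it if its modulus at $0$ is less than $\frac12$. This gives a function $f$, real on $\R$, with $|f(0)|\geq\frac12$ and $|f|\leq e^{CN}$ on a fixed strip. By Jensen's formula and Harnack's inequality, $f=\pm Pe^h$ on a fixed complex neighbourhood of $[0,1]$, where $P$ is a real polynomial of degree at most $CN$ and $|h'|\leq CN$. Let $\zeta_j$ be the zeros of $P$. From $\log|1+u|\leq\re u+\frac12|u|^2$ we get
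\[
\log\Bigl|\frac{P(\theta+w)}{P(\theta)}\Bigr|\leq|w|\,\Bigl|\frac{P'(\theta)}{P(\theta)}\Bigr|+\frac{|w|^2}2\sum_j\frac1{|\theta-\zeta_j|^2}\,.
\]
On $\R$, the function $P'/\pi P$ is the Hilbert transform of a positive measure of mass $\deg P$, namely a sum of point masses and Poisson kernels. By the weak type $(1,1)$ inequality, $|P'/P|\leq tN/2$ outside a set of measure $C/t$. By the maximal inequality, outside another such set, every disc of radius $r$ around $\theta$ contains at most $tNr$ zeros. Then the last sum is at most $2t^2N^2$. Thus $|f(\theta+z/N)|\leq|f(\theta)|e^{t|z|+t^2|z|^2}$ for large $t$. Since $\|A_n\|\geq1$, the added constants only change $C$. \qed

\begin{lem}\label{monomial}
Let $M_n$ be holomorphic $\SL(2,\C)$-valued maps on discs exhausting $\C$, with $M_n/\|M_n(0)\|\to M$ locally uniformly. Let $h_n\in\R$ be bounded, and let $v^n_1,v^n_2:\R\to\PP^1(\C)$ tend to $e_1,e_2$ locally in measure. Suppose that for almost every $x$
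\[
M_n(x)\{v^n_1(x),v^n_2(x)\}=\{v^n_1(x+h_n),v^n_2(x+h_n)\}.
\]
Then $M$ is diagonal or antidiagonal. Outside sets tending to zero locally in measure, $M_n(x)$ preserves the labels $1,2$ in the first case and exchanges them in the second.
\end{lem}
\proof If $\det M\not\equiv0$, then $M(x)$ permutes $e_1,e_2$ for almost every $x$, and the claim follows by analyticity. Let $\det M\equiv0$ and $M(x)\neq0$. At least one of $e_1,e_2$ is not the kernel of $M(x)$, so for almost every such $x$ the image of $M(x)$ is $e_1$ or $e_2$. The same argument for $M_n^{-1}$, the adjugate of $M_n$, applies to the kernel. By analyticity $M$ has a single non-zero entry, in position $(j,k)$ say. Then $M_nv^n_k$ tends to $e_j$, so the label $k$ goes to $j$. \qed

\begin{thm}\label{parabolic}
Let $\omega$ be irrational, and let $A:\T^1\to\SL(2,\R)$ be real-analytic, homotopic to a constant and critical. Then $T_A$ has exactly one invariant probability measure, and it is carried by a simple measurable invariant graph.
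\end{thm}
\proof By Lemma~\ref{reduction} it suffices to exclude an invariant pair $Q$. We assume that $Q$ exists and rescale the cocycle near a typical phase. We show that it becomes asymptotically diagonal, with an exponent that does not grow in the imaginary direction. This will contradict criticality.

\step1 Rescaling. Let $p_n/q_n$ be the convergents of $\omega$, and put $\beta_n=|q_{n-1}\omega-p_{n-1}|$ and $\alpha_n=\beta_{n+1}/\beta_n$. Recall that $\beta_n(q_n+\alpha_nq_{n-1})=1$. We pass to subsequences without further notice. Let $\alpha_n\to\alpha$, where we take $\alpha=0$ if the partial quotients are unbounded. If they are bounded, $\alpha$ is irrational. Choose $k_n=\pm q_{n-1}$ and $l_n=\mp q_n$ with $k_n\omega\equiv\beta_n$ and $l_n\omega\equiv\beta_{n+1}\pmod1$.

Apply Lemma~\ref{normal} with $N=2/\beta_n$ and a large fixed $t$. For each $n$, its estimate holds for the four times $k_n,l_n,2k_n,2l_n$ on a set of measure at least $\frac12$. Some point $\theta_0$ of approximate continuity of $Q$ lies in infinitely many of these sets. Put
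\[
F_n(z)=A_{2k_n}(\theta_0+2\beta_nz),\qquad G_n(z)=A_{2l_n}(\theta_0+2\beta_nz).
\]
These cover the translations by $1$ and $\alpha_n$, and they commute:
\begin{equation}\label{commute}
F_n(z+\alpha_n)G_n(z)=G_n(z+1)F_n(z).
\end{equation}
Divided by their norms at $0$, they converge to non-zero entire matrix functions $F,G$ of growth $e^{O(1+|z|^2)}$. The maps $A_{k_n}$ and $A_{l_n}$, rescaled in the same way, converge as well.

Choose a basis in which $Q(\theta_0)=\{e_1,e_2\}$, a real one if $Q(\theta_0)$ is real. Then $Q(\theta_0+2\beta_nx)\to\{e_1,e_2\}$ locally in measure. By Lemma~\ref{monomial}, each of $A_{k_n}$ and $A_{l_n}$ asymptotically preserves or exchanges the labels. Their second iterates $F_n,G_n$ therefore preserve them, and so $F$ and $G$ are diagonal.

For $Y>0$ consider the following cocycle over the segment $[0,1)+iY$: apply $G_n$, and then return to the segment by the inverse of $F_n$ if necessary. The composition of $k$ such steps is $A_j$ with $|j|=2k/\beta_n+O(q_n)$. So its Lyapunov exponent is $\mathcal L_n(Y)=2L(2\beta_nY)/\beta_n$. By criticality and convexity, for each $Y$ and all large $n$,
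\begin{equation}\label{linear}
4\kappa Y\leq\mathcal L_n(Y)\leq CY.
\end{equation}

\step2 Diagonalization. We claim that there are meromorphic functions $f,g\not\equiv0$ with
\begin{equation}\label{scalar}
f(z+\alpha)g(z)=g(z+1)f(z)
\end{equation}
and with the following two properties.
\begin{itemize}
\item[(i)] For all but countably many $Y$ there are continuous frames over $[0,2]+iY$, depending on $n$, in which $F_n\to\diag(f,1/f)$ and $G_n\to\diag(g,1/g)$ uniformly on $[0,1]+iY$.
\item[(ii)] $g$ is the exponential of a polynomial, and so is $f$ if $\alpha\neq0$.
\end{itemize}
Let $N=N_n=\max\{\|F_n(0)\|,\|G_n(0)\|\}$. If $N_n$ is bounded, then $F_n$ and $G_n$ converge themselves. The diagonal entries of the limits are zero-free and of growth $e^{O(1+|z|^2)}$, so they are exponentials of polynomials, and the claim holds.

Now let $N_n\to\infty$. Then $F$ or $G$ has rank one, with kernel $e_1$ or $e_2$. As it is a limit of real matrices in the original basis, $Q(\theta_0)$ is real. Let $X$ be that one of $F_n,G_n$ whose norm at $0$ is $N$, and let $h$ be its translation. We may assume $X/N\to\diag(p,0)$. All estimates below are locally uniform in $z$ outside a discrete set, which consists of finitely many translates of the zeros of the non-trivial entries of $F$ and $G$.

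On a small neighbourhood of $e_1$, the map $X$ has values tending to $e_1$ and Lipschitz constant $O(N^{-2})$. The same holds for $X^{-1}$ near $e_2$. Fix $m\geq4$. Let $P_n(z)$ be the matrix with ones on the diagonal whose columns span
\[
u(z)=X^m(z-mh)e_1\qquad\text{and}\qquad s(z)=X^{-m}(z+mh)e_2,
\]
where $X^{\pm m}$ denotes the iterates along the translation by $h$. Then $P_n\to I$.

Let $X'$ be either of $F_n,G_n$. The normalized limit of $X'$ or of its inverse has a non-trivial $(1,1)$ entry. Call this map $X''$, and its translation $h''$. By (\ref{commute}),
\[
X''(z)u(z)=X^m(z+h''-mh)\,X''(z-mh)e_1 .
\]
Since $X''(z-mh)e_1\to e_1$, this direction is within $O(N^{-2m})$ of $u(z+h'')$. The map $X'$ has norm $O(N)$ and Lipschitz constant $O(N^2)$ on $\PP^1(\C)$. So in either case $X'$ preserves $u$ up to an error $O(N^{2-2m})$, and by symmetry the same is true for $s$. Consequently, in the frame $P_n$,
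\begin{equation}\label{almostdiag}
F_n\sim\diag(e^{a_n}f,\,e^{-a_n}/f),\qquad G_n\sim\diag(e^{b_n}g,\,e^{-b_n}/g).
\end{equation}
Here $\sim$ means that the diagonal entries agree up to factors $1+o(1)$ and that the other entries are $O(N^{3-2m})$. We have put $a_n=\log\|F_n(0)\|$ and $f=F_{11}$ if $F_{11}\not\equiv0$, and otherwise $a_n=-\log\|F_n(0)\|$ and $f=1/F_{22}$. The quantities $b_n$ and $g$ are defined in the same way from $G_n$. Equation (\ref{scalar}) follows from (\ref{commute}).

Change the frame over $[0,2]+iY$ once more, by $\diag(e^{a_nx},e^{-a_nx})$ with $x=\re z$. This multiplies the off-diagonal entries by at most $N^3$, so they still tend to zero. It replaces $a_n$ by $0$ and $b_n$ by $c_n=b_n-\alpha_na_n$. If $|c_n|\to\infty$, then a cone around $e_1$ or $e_2$ is invariant and $\mathcal L_n(Y)\geq|c_n|-O(1)$, contrary to (\ref{linear}). So we may assume that $c_n$ converges, and we absorb $e^{\lim c_n}$ into $g$. This proves (i). As $b_n=\alpha_na_n+O(1)$ and one of $a_n,b_n$ equals $\log N$, we also have $a_n\to+\infty$.

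For (ii), let $f_{i,j}$, $(i,j)\in\Z^2$, be the scalar cocycle over the translations by $i+j\alpha$ generated by $f_{1,0}=f$ and $f_{0,1}=g$. Suppose $i+j\alpha>0$. Apply (\ref{almostdiag}) with $m$ large in terms of $i$ and $j$. It shows that the composition $F_n^iG_n^j$, divided by $e^{(i+j\alpha_n)a_n}$, converges to $\diag(f_{i,j},0)$ outside a discrete set. These compositions are holomorphic, so by the maximum principle $f_{i,j}$ is entire.

If $\alpha=0$, then $fg^j$ is entire for all $j\in\Z$, so $g$ has neither zeros nor poles. If $\alpha$ is irrational, write $f_\lambda$ for $f_{i,j}$, where $\lambda=i+j\alpha$. Suppose $f_\lambda(z_0)=0$ for some $\lambda>0$. Then
\[
f_{\lambda+1}(z_0-\mu)=f_{1-\mu}(z_0+\lambda)\,f_\lambda(z_0)\,f_\mu(z_0-\mu)=0
\]
for all $\mu\in(0,1)\cap(\Z+\alpha\Z)$, which is impossible. So $f$ and $g$ are entire and zero-free. In both cases the growth of $F$ and $G$ gives (ii).

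\step3 The contradiction. Suppose first that $\alpha\neq0$, and write $f=e^\phi$ and $g=e^\gamma$. We claim that
\begin{equation}\label{degree}
\phi(z+\alpha)+\gamma(z)=\gamma(z+1)+\phi(z).
\end{equation}
By (\ref{scalar}) this holds up to a constant in $2\pi i\Z$. If $Q(\theta_0)$ is real, then $f$ and $g$ are real on $\R$ and the constant vanishes. Otherwise $N_n$ is bounded, and in a suitable real basis $F_n(x)$ and $G_n(x)$ converge to the rotations by the angles $-i\phi(x)$ and $-i\gamma(x)$. Since $A$ is homotopic to a constant, it lifts to a periodic map into the universal cover of $\SL(2,\R)$. The resulting lifts of $F_n$ and $G_n$ satisfy (\ref{commute}), and after multiplication by central elements they converge. This gives (\ref{degree}).

Choose a polynomial $\psi$ with $\psi(z+1)-\psi(z)=\phi(z)$. By (\ref{degree}), the polynomial $\gamma(z)-\psi(z+\alpha)+\psi(z)$ is periodic, so it is a constant $\gamma_0$. After a further change of frame by $\diag(e^\psi,e^{-\psi})$ we have $F_n\to I$ and $G_n\to\diag(e^{\gamma_0},e^{-\gamma_0})$.

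If $\alpha=0$, the same two arguments give $\gamma(z+1)=\gamma(z)$, so $\gamma$ is itself a constant $\gamma_0$. In this case $F_n$ is bounded on the segment, and it is used only in a proportion $\alpha_n\to0$ of the steps.

In both cases $\limsup_n\mathcal L_n(Y)\leq|\re\gamma_0|$ for all but countably many $Y$. For large $Y$ this contradicts (\ref{linear}). \qed

\begin{cor}\label{corollary}
(a) If the projective action of an analytic cocycle homotopic to a constant has no measurable invariant graph, then the cocycle is subcritical.

(b) For every irrational $\omega$, the map (\ref{harper}) is parabolic and topologically transitive.
\end{cor}
\proof (a) If $L(0)>0$, the Oseledets directions are invariant graphs. The critical case is Theorem~\ref{parabolic}.

(b) By unique ergodicity, a regular $p,q$-invariant graph must have $p=q=1$. By \cite[Lemma 3.9]{JK} it would then force the fibrewise rotation number to lie in $\Z+\omega\Z$, whereas this number is $\frac12$ \cite[Section 4]{JK}. So there is no regular invariant graph, and $T$ is transitive by \cite[Theorem 4.4]{JK}. \qed

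\section{Renormalization of the Harper cocycle}\label{renormalization}

We write $R_t$ for the rotation by the angle $t$, and put $J=R_{\pi/2}$ and $D=\diag(1,-1)$. We use $g^t$ for the transpose and $g^{-t}$ for its inverse, so that $JgJ^{-1}=\pm g^{-t}$ if $\det g=\pm1$. From now on we allow orientation-reversing fibre maps.

\begin{definition}[Admissible triples]
A triple $(\alpha,A,S)$ is admissible if $\alpha\in\R$, $S\in\mathrm O(2)$ with $S^2=\pm I$, and
\[
A(z)=A_+e^{i\pi z}+A_0+\overline{A_+}e^{-i\pi z}
\]
with $A_0$ real, $\|A_+\|=1$ and $\det A\equiv\pm1$, and if the following hold:
\begin{itemize}
\item[(A1)] $A(z+1)=\pm SA(z)S^{-1}$;
\item[(A2)] $A(-z-\alpha)=\pm A(z)^t$;
\item[(A3)] $\det A$ and $\det S$ are not both positive.
\end{itemize}
\end{definition}
Let $\alpha$ be irrational. By (A1), the maps $(z,v)\mapsto(z+1,Sv)$ and $(z,v)\mapsto(z+\alpha,A(z)v)$ of $\R\times\PP$ commute. They generate an action of $\Lambda=\Z+\alpha\Z$, which we write as $(z,v)\mapsto(z+\lambda,A[\lambda](z)v)$. The matrices $A[\lambda]$ are defined up to sign. By (A2), the involution $\iota(z,v)=(-z,Jv)$ reverses this action:
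\begin{equation}\label{reversal}
A[-\lambda](-z)=\pm JA[\lambda](z)J^{-1}.
\end{equation}
For $a\in\Z$, the triple $(\alpha-a,S^{-a}A,S)$ is again admissible and defines the same action.

\begin{lem}\label{forms}
Put $\xi=z+\alpha/2$. Up to signs and a constant orthogonal conjugation, an admissible triple has one of the following forms:
\[
\begin{array}{lll}
\mathrm{I:}&A=\bigl(\begin{smallmatrix}2\sin\pi\xi&-1\\1&0\end{smallmatrix}\bigr),&S=D;\\[1mm]
\mathrm{II:}&A=\bigl(\begin{smallmatrix}2\cos\pi\xi&1\\1&0\end{smallmatrix}\bigr),&S=D;\\[1mm]
\mathrm{III:}&A=R_{\pi\xi}+\sqrt2\,D,&S=J.
\end{array}
\]
In particular the type is determined by $(\det A,\det S)$, the matrix $A_+$ is a unimodular multiple of an orthogonal projection, and $\log\|A(x+iy)\|\leq1+\pi|y|$.
\end{lem}
\proof Expand $A$ in $\xi$ instead of $z$, keeping the names of the coefficients. Let $\eta$ be the sign in (A2). Then $A_+^*=\eta A_+$ and $A_0^t=\eta A_0$. As $\det A$ is constant, $\det A_+=0$. Hence $A_+=\varepsilon ww^*$ with a unit vector $w$ and $\varepsilon^2=\eta$. Taking traces of the top coefficients shows that the sign in (A1) is negative. So $S$ commutes with $ww^*$ and anticommutes with $A_0$.

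If $\det S=-1$, we may assume $S=\pm D$ and $w=(1,0)$. Then $A_0$ is antidiagonal and $\det A_0=\det A=\pm1$. This gives type I or II.

If $\det S=1$, then $\det A=-1$. The oscillating part of $A$ has determinant $|\det(w,\bar w)|^2\geq0$, so $A_0\neq0$ and therefore $S=\pm J$. Thus $A_0$ is symmetric and traceless, $\eta=1$, and the oscillating part is $\pm R_{\pm\pi\xi}$. Now $\det A=1+\det A_0$ gives type III.

In all three cases $\|A\|\leq1+\sqrt2<e$ on $\R$, and the last claim follows from the maximum principle. \qed

\topic{The change of coordinates.} We use the factorization theorem of Wiener and Masani \cite{WM} in the following form. Let $W$ be a bounded, measurable, positive definite matrix function on the unit circle, with $\log\det W$ integrable. Then $W=\Psi\Psi^*$ almost everywhere, where $\Psi$ is bounded and holomorphic in the disc and $\det\Psi$ is outer.

\begin{prop}\label{step}
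Let $(\alpha,A,S)$ be admissible and $0<\alpha<1$. There are $S'\in\mathrm O(2)$ and an entire map $\Psi:\C\to\SL(2,\C)$, real on $\R$ and with $\Psi(0)=I$, such that
\begin{itemize}
\item[(i)] $\Psi(-z)=\Psi(z)^{-t}$, so that $\Psi$ is unitary on $i\R$;
\item[(ii)] $A(z)\Psi(z)=\Psi(z+\alpha)S'$;
\item[(iii)] $\log\|\Psi(x+iy)\|\leq\frac{|x|}\alpha\,(1+2\alpha+\pi|y|)$;
\item[(iv)] $(1/\alpha,M,S')$ is admissible, where $M(z)=\Psi(\alpha z+1)^{-1}S\Psi(\alpha z)$.
\end{itemize}
\end{prop}
\proof On the boundary of the strip $\Sigma=\{0<\re z<\alpha\}$ put $W(it)=I$ and $W(\alpha+it)=A(it)A(it)^*$. Apply the factorization theorem on $\Sigma$ to $W/\|W\|$, and multiply the result by the scalar outer function of modulus $\|W\|^{1/2}$. We obtain $\Psi$ on $\Sigma$ with $\Psi\Psi^*=W$ on the boundary, such that $\log\|\Psi\|$ is at most the Poisson integral of $\frac12\log\|W\|$. Its determinant is outer with boundary values of modulus one, hence constant.

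Seen from $x+iy$, the right edge has harmonic measure $x/\alpha$. The integral of $(t-y)^2$ over this edge is $x(\alpha^2-x^2)/3\alpha$, because $x(t-y)^2+x(\alpha^2-x^2)/3$ is harmonic in $(x,t)$. By the Cauchy--Schwarz inequality, the integral of $|t-y|$ is at most $x/\sqrt3$. With Lemma~\ref{forms} and $\pi/\sqrt3<2$, this proves (iii) on $\Sigma$.

The factor $\Psi$ is unique up to a constant unitary matrix on the right, among holomorphic factors of constant determinant and growth $e^{O(1+|y|)}$. Indeed, if $\Psi_1$ is another one, then $\Psi^{-1}\Psi_1$ and its inverse are unitary on the boundary. By the Phragm\'en--Lindel\"of principle both have norm at most one in $\Sigma$, so they are unitary and hence constant.

As $\Psi$ is locally bounded and has unitary boundary values on $i\R$, the formula $\Psi(z)=(\Psi(-\bar z)^*)^{-1}$ continues it to $|\re z|<\alpha$. We normalize $\Psi(0)=I$. By uniqueness $\overline{\Psi(\bar z)}=\Psi(z)$, and (i) follows.

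Consider $\Psi_1(z)=A(z-\alpha)\Psi(z-\alpha)$ on $\Sigma$. On the right edge it equals $A(it)$ times a unitary matrix. For the left edge write $\Psi(\alpha+it)=A(it)U(t)$ with $U(t)$ unitary. Then $\Psi(-\alpha+it)=(A(it)^*)^{-1}U(t)$, while $A(-\alpha+it)=\pm A(it)^*$ by (A2). So $\Psi_1(it)=\pm U(t)$. By uniqueness $\Psi_1=\Psi S'$ with $S'$ constant, unitary and real. This identity continues $\Psi$ to an entire function satisfying (i) and (ii), and it propagates (iii) to the whole plane.

It remains to prove (iv). Replace $z$ by $-z-\alpha$ in (ii) and take inverse transposes. Using (i) and (A2) we find $S'^2=\pm I$. By (ii) and (A1), $M(z+1)=\pm S'M(z)S'^{-1}$. By (i) and $S^t=\pm S$, $M(-z-1/\alpha)=\pm M(z)^t$. Moreover
\begin{equation}\label{dets}
\det S'=\det A,\qquad\det M=\det S.
\end{equation}
So (A1)--(A3) hold. The function $M$ has period $2$, and by (iii) it is a trigonometric polynomial in $e^{i\pi z}$. To find its top coefficient, put
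\[
\nu(x)=\limsup_{|y|\to\infty}\Bigl(\log\|\Psi(x+iy)\|-\frac{\pi x|y|}\alpha\Bigr)\qquad(x\geq0).
\]
The Poisson inequality in vertical strips shows that $\nu$ is convex. For integers $j\geq1$,
\[
\|\Psi(j\alpha+iy)\|=\|A((j-1)\alpha+iy)\cdots A(iy)\|,
\]
and the top coefficient of this product has norm one by Lemma~\ref{forms}. So $\nu$ vanishes at $0,\alpha,2\alpha,\dots$, hence everywhere. Since $\|M(it)\|=\|\Psi(1+i\alpha t)\|$, the equation $\nu(1)=0$ says that $M$ has degree one and $\|M_+\|=1$. \qed

\topic{Return maps near the symmetric fibre.} In the coordinates $z=2\theta+\frac12-\omega\in\R/2\Z$ and $v=[1:-x]$, the map (\ref{harper}) is $(z,v)\mapsto(z+2\omega,A(z)v)$, where $(2\omega,A,D)$ is the triple of type I. From now on $A[\lambda]$, $\lambda\in\Lambda=\Z+2\omega\Z$, refers to this triple.

Let $\alpha_0$ be the fractional part of $2\omega$, and $\alpha_{n+1}$ that of $1/\alpha_n$. Put $\beta_0=1$ and $\beta_{n+1}=\alpha_n\beta_n$. We alternately reduce the frequency modulo one and apply Proposition~\ref{step}. This gives admissible triples $(\alpha_n,A^{(n)},S_n)$ and maps $\Psi_n$. Let
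\[
\Phi_n(z)=\Psi_0(\beta_nz/\beta_0)\,\Psi_1(\beta_nz/\beta_1)\cdots\Psi_{n-1}(\beta_nz/\beta_{n-1}).
\]
By (ii) and the definition of $M$,
\begin{equation}\label{conjugacy}
A[\beta_n\lambda](\beta_nz)=\pm\Phi_n(z+\lambda)\,A^{(n)}[\lambda](z)\,\Phi_n(z)^{-1}\qquad(\lambda\in\Z+\alpha_n\Z).
\end{equation}
By (iii) and $\alpha_j\alpha_{j+1}<\frac12$,
\begin{equation}\label{bound}
\log\|\Phi_n(x+iy)\|\leq|x|\sum_{j=0}^{n-1}\frac{\beta_n}{\beta_{j+1}}(1+2\alpha_j+\pi|y|)\leq4|x|(3+\pi|y|).
\end{equation}
Our main objects are the rescaled return maps
\[
B_n(z)=\Phi_n(z+\alpha_n)A^{(n)}(z)\Phi_n(z)^{-1}=\pm A[\beta_{n+1}](\beta_nz).
\]
Let $\mathcal B$ be the set of all pairs $(\alpha,B)$ with $\alpha\in[0,1]$ and $B(z)=\Phi(z+\alpha)\tilde A(z)\Phi(z)^{-1}$. Here $\tilde A$ comes from an admissible triple of frequency $\alpha$, and $\Phi:\C\to\SL(2,\C)$ is entire, real on $\R$, equal to $I$ at $0$, and obeys the last bound in (\ref{bound}). By Lemma~\ref{forms} and Montel's theorem, $\mathcal B$ is compact. It contains the pairs $(\alpha_n,B_n)$ for all $n$ and all $\omega$.

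\begin{lem}\label{nondiagonal}
If $(\alpha,B)\in\mathcal B$ and $\alpha<\frac14$, there is no real orthonormal basis in which $B(z)B(0)^{-1}$ is diagonal for all $z$.
\end{lem}
\proof Otherwise $B(z)B(0)^{-1}=\diag(e^{p(z)},e^{-p(z)})$ with $p$ entire and real on $\R$. By (\ref{bound}), $|\re p(z)|=O(1+|z|^2)$, so $p$ is a polynomial of degree at most two. Also $|\re p(it)|=O(1+|t|)$, so its degree is at most one. Then $B$ is bounded on $i\R$. But $\|\Phi(it)\|=1$, and therefore
\[
\log\|B(it)\|\geq\log\|\tilde A(it)\|-\log\|\Phi(\alpha+it)\|\geq(1-4\alpha)\pi|t|-O(1).
\]
This is a contradiction. \qed

\begin{lem}\label{golden}
If $\omega=(\sqrt5-1)/2$, then $\alpha_n=\sqrt5-2<\frac14$ and $\|B_{n+1}(0)\|^2<5.2$ for all $n\geq0$.
\end{lem}
\proof Put $\alpha=\sqrt5-2$. Then $2\omega=1+\alpha$ and $1/\alpha=4+\alpha$. The triple $(\alpha,D^{-1}A,D)$ is of type II. By (\ref{dets}), and because $4$ is even, so are all its renormalizations. As $\alpha^2=1-4\alpha$, equations (\ref{conjugacy}) and (\ref{reversal}) give
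\[
\|B_{n+1}(0)\|\leq\|\Phi_n(\alpha^2)\|\cdot\|A^{(n)}[4\alpha](0)\|.
\]
By (\ref{bound}), $\log\|\Phi_n(\alpha^2)\|\leq\alpha^2(1+2\alpha)/(1-\alpha)<0.11$. In normal form, $A^{(n)}[4\alpha](0)$ is the product of the matrices $\bigl(\begin{smallmatrix}c_j&1\\1&0\end{smallmatrix}\bigr)$ for $j=3,2,1,0$, where $c_j=2\cos\pi(j+\frac12)\alpha$. We have
\[
(c_0,c_1,c_2,c_3)=(1.86406\ldots,\ 0.88494\ldots,\ -0.55900\ldots,\ -1.70933\ldots),
\]
and the product is $\bigl(\begin{smallmatrix}1.995&0.021\\0.383&0.505\end{smallmatrix}\bigr)$ up to errors of less than $10^{-3}$. The sum of the squares of its entries is less than $4.39$ and its determinant is $1$, so its squared norm is less than $4.15$. Finally, $4.15\,e^{0.22}<5.2$. \qed

\section{Minimality}\label{minimality}

Suppose that the map (\ref{harper}) is not minimal. We will find a proper closed subset $K$ of the fibre over $z=0$ which the return maps send approximately into itself. An elliptic element cannot send a closed set strictly into itself. This forces the stabilizer of $K$ to be large, and in the end too large.

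We write $K^\delta$ for the $\delta$-neighbourhood of $K\subseteq\PP$, and we represent elements of $\mathrm{PGL}(2,\R)$ by matrices of determinant $\pm1$.

\begin{lem}\label{fibre}
If $T$ is not minimal, there is a compact set $K$ with $\emptyset\neq K\neq\PP$ and $JK=K$ such that, for every $\delta>0$, we have $A[\lambda](0)K\subseteq K^\delta$ for all sufficiently small $\lambda\in\Lambda$.
\end{lem}
\proof Take a minimal set of $T$. If it had an interior point, it would be open and closed, hence the whole torus. So it is nowhere dense. Lift it to $\R\times\PP$. The lift meets every fibre and is invariant under $2\Z+2\omega\Z$. This is a normal subgroup of index four in the group generated by $\Lambda$ and $\iota$. So the union $Z$ of four images of the lift is closed, nowhere dense and invariant under the whole group.

Let $K$ be the fibre of $Z$ over $0$. Then $JK=K$, and $A[\lambda](0)K$ is the fibre of $Z$ over $\lambda$. Since $\Lambda$ is dense, $K\neq\PP$. Since $Z$ is closed, the last claim holds. \qed

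Let $\Gamma=\{g\in\mathrm{PGL}(2,\R)\mid gK=K\}$. This is a closed subgroup containing $J$.

\begin{lem}\label{stabilizer}
Either $\Gamma$ is discrete, or $K$ consists of two orthogonal directions.
\end{lem}
\proof Let $U$ be a component of $\PP\setminus K$. As $J$ has no fixed points, $JU$ is another one. Elements of $\Gamma$ close to the identity fix the endpoints of $U$ and $JU$. If there are at least three such endpoints, $\Gamma$ is discrete. If there are only two, then $K$ consists of these two points, and $J$ exchanges them. \qed

\topic{Elliptic returns.} Call $g$ elliptic if $\det g=1$ and $|\tr\,g|<2$. Let $\mathcal E\subset\mathrm{PGL}(2,\R)$ be the open set of those $g$ for which one of $g$, $Jg$, $gJg$ is elliptic.

\begin{lem}\label{elliptic}
(a) If $g\in\mathcal E$ and $gK\subseteq K$, then $g\in\Gamma$.

(b) If $\|g\|<1+\sqrt2$, then $g\in\mathcal E$.

(c) If $(0,B)\in\mathcal B$, then $B(0)\in\mathcal E$.
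\end{lem}
\proof (a) An elliptic element is conjugate to a rotation, so if it maps $K$ into itself, it maps $K$ onto itself. This settles the cases of $g$ and $Jg$. In the third case, $K=gJgK\subseteq gK$.

(b) The sum $\sigma$ of the squares of the entries of $g$ is less than $6$, and
\[
(\tr\,g)^2+(\tr\,Jg)^2=\sigma+2\det g.
\]
If $\det g=1$, one of the two traces has modulus less than $2$. If $\det g=-1$, the Cayley--Hamilton theorem gives $\tr(gJg)=\tr\,g\cdot\tr\,Jg$, which has modulus at most $(\sigma-2)/2<2$.

(c) Here $B(0)=\tilde A(0)$. For type I this is $\pm J$. For types II and III it is symmetric with determinant $-1$, so $\tr(gJg)=0$ for $g=B(0)$. \qed

The inclusion in Lemma~\ref{fibre} is only approximate. The point of the next lemma is that the errors do not accumulate, however long the chains are.

\begin{lem}\label{chains}
Let $\mathcal C\subset\mathcal E$ be compact. For each $n$ let $0=\lambda_0^n,\lambda_1^n,\dots,\lambda^n_{k(n)}$ be a chain in $\Lambda$, with $\max_j|\lambda^n_j|\to0$ as $n\to\infty$. Suppose that all steps
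\[
g^n_j=A[\lambda^n_{j+1}-\lambda^n_j](\lambda^n_j)
\]
lie in $\mathcal C$. Then every limit point of steps, as $n\to\infty$, belongs to $\Gamma$.
\end{lem}
\proof Let $V$ be a compact neighbourhood of the identity, so small that $\mathcal CV\subset\mathcal E$. By Lemma~\ref{elliptic}(a) and compactness there is $\delta>0$ such that
\[
g\in\mathcal CV\ \text{ and }\ gK\subseteq K^\delta\quad\Longrightarrow\quad g\in V\Gamma.
\]
Take $n$ so large that $A[\lambda^n_j](0)K\subseteq K^\delta$ for all $j$. We show by induction that $A[\lambda^n_j](0)=h_j\gamma_j$ with $h_j\in V$ and $\gamma_j\in\Gamma$. This is trivial for $j=0$. If it holds for $j$, then $g^n_jh_j\in\mathcal CV$ and
\[
g^n_jh_jK=A[\lambda^n_{j+1}](0)K\subseteq K^\delta.
\]
So $g^n_jh_j\in V\Gamma$, and therefore $A[\lambda^n_{j+1}](0)=g^n_jh_j\gamma_j\in V\Gamma$. In particular $g^n_j\in V\Gamma V^{-1}$. As $V$ is arbitrarily small and $\Gamma$ is closed, the claim follows. \qed

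\begin{thm}\label{minimal}
There is a constant $N_0$ such that the critical Harper map (\ref{harper}) is minimal in each of the following cases:
\begin{itemize}
\item[(a)] $\omega=(\sqrt5-1)/2$;
\item[(b)] infinitely many partial quotients of $2\omega$ are at least $N_0$.
\end{itemize}
\end{thm}
\proof In each case we assume that $T$ is not minimal, and we use Lemma~\ref{chains} to put many values of a limit of the return maps into $\Gamma$. For $(\alpha,B)\in\mathcal B$ we write $h(z)=B(z)B(0)^{-1}$.

\step1 The golden mean. Let $\alpha=\sqrt5-2$ and $\mathcal C=\{g\mid\|g\|^2\leq5.5\}$. By Lemma~\ref{elliptic}(b), $\mathcal C\subset\mathcal E$. By Lemma~\ref{golden} and the compactness of $\mathcal B$, there is $m_0\geq1$ such that $B_n(0)$ and $B_n(\alpha^m)$ lie in $\mathcal C$ for all $n\geq1$ and $m\geq m_0$. Let $B_n\to B$ along a subsequence.

The chains $0,\beta_{n+1}$ have the step $B_n(0)$. For fixed $m\geq m_0$, the chains $0,\ \beta_{n+m},\ \beta_{n+m}+\beta_{n+1}$ have the steps $B_{n+m-1}(0)$ and $B_n(\alpha^m)$. By Lemma~\ref{chains}, $B(0)$ and $B(\alpha^m)$ belong to $\Gamma$. Hence $h(\alpha^m)\in\Gamma$, and $h(\alpha^m)\to I$ as $m\to\infty$.

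By Lemma~\ref{stabilizer}, for large $m$ these matrices are either trivial or diagonal in one fixed orthonormal basis. By the identity theorem $h(z)$ is diagonal for all $z$. This contradicts Lemma~\ref{nondiagonal}.

\step2 Large partial quotients. We first fix some constants. By the Zassenhaus lemma \cite[Theorem 8.16]{Ra}, there is a neighbourhood $\Omega$ of the identity in $\mathrm{PSL}(2,\R)$ such that the elements of any discrete subgroup that lie in $\Omega$ generate a nilpotent group. In $\mathrm{PSL}(2,\R)$ the centralizer of a non-trivial element is a one-parameter group, so nilpotent subgroups are abelian. We shrink $\Omega$ so that none of its elements exchanges two orthogonal directions. Then, in both cases of Lemma~\ref{stabilizer}, the elements of $\Gamma\cap\Omega$ commute with each other.

By Lemma~\ref{elliptic}(c) and compactness, there are $x_0>0$ and a compact set $\mathcal C\subset\mathcal E$ with the following property. If $(\alpha,B)\in\mathcal B$ and $\alpha,x\in[0,x_0]$, then $B(x)\in\mathcal C$, and the elements
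\begin{equation}\label{three}
h(x),\qquad Jh(x)J^{-1},\qquad B(0)h(x)B(0)^{-1}
\end{equation}
lie in $\Omega$.

Suppose that no $N_0$ has the required property. Then for each $k>1/x_0$ there is a frequency for which $T$ is not minimal and $\alpha_n\leq1/k$ for infinitely many $n$. Along a subsequence of these $n$, let $(\alpha_n,B_n)\to(\tilde\alpha_k,\tilde B_k)\in\mathcal B$. Apply Lemma~\ref{chains} to the chains $\lambda^n_j=j\beta_{n+1}$, $0\leq j\leq x_0/\alpha_n+1$, whose steps are $B_n(j\alpha_n)$. We find that $\tilde B_k(x)$ lies in the group $\Gamma$ of this frequency for all $x$ in a $\frac1k$-dense subset of $[0,x_0]$ containing $0$. So all the elements (\ref{three}) formed from $\tilde B_k$ and these $x$ commute.

Now let $k\to\infty$. We obtain $(0,B)\in\mathcal B$ for which all the elements (\ref{three}) with $x\in[0,x_0]$ commute. By Lemma~\ref{nondiagonal}, some $h(x)$ is non-trivial. Its centralizer $H$ is a one-parameter group containing all these elements, and it is normalized by $J$ and by $B(0)$. In particular the fixed point set of $H$ is $J$-invariant. So either $H$ is diagonal in an orthonormal basis, or $H$ is the rotation group.

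The first case is excluded by Lemma~\ref{nondiagonal} and the identity theorem. In the second case $B(0)$ is orthogonal, so the underlying triple is of type I, and by analyticity $B(x)$ is orthogonal for all real $x$. But $B(\frac12)=\Phi(\frac12)\tilde A(\frac12)\Phi(\frac12)^{-1}$ is conjugate to $\pm\bigl(\begin{smallmatrix}2&-1\\1&0\end{smallmatrix}\bigr)$, which is not diagonalizable. This contradiction completes the proof. \qed

For the frequencies of Theorem~\ref{minimal}, the support of the invariant measure is the whole torus. The critical Harper map is then a real-analytic, strictly ergodic diffeomorphism that is measurably isomorphic to its base rotation, and its invariant graph is dense.

For any other frequency, the partial quotients of $2\omega$ are eventually less than $N_0$, and such numbers form a set of Hausdorff dimension less than one. The constant $N_0$ comes from a compactness argument and is not explicit. What is missing for these frequencies is a supply of return maps in $\mathcal E$. Lemma~\ref{golden} provides it for the golden mean by a computation, and we have no argument that provides it for all of them at once.

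\begin{thebibliography}{BCJL09}

\bibitem[ACO99]{ACO} L.~Arnold, N.~D.~Cong and V.~I.~Oseledets. Jordan normal form for linear cocycles. \emph{Random Oper. Stochastic Equations} 7 (1999), 303--358.

\bibitem[Avi15]{Av} A.~Avila. Global theory of one-frequency Schr\"odinger operators. \emph{Acta Math.} 215 (2015), 1--54.

\bibitem[AK06]{AK1} A.~Avila and R.~Krikorian. Reducibility or nonuniform hyperbolicity for quasiperiodic Schr\"odinger cocycles. \emph{Ann. of Math.} 164 (2006), 911--940.

\bibitem[AK15]{AK2} A.~Avila and R.~Krikorian. Monotonic cocycles. \emph{Invent. Math.} 202 (2015), 271--331.

\bibitem[BCJL09]{BCJL} F.~B\'eguin, S.~Crovisier, T.~J\"ager and F.~Le Roux. Denjoy constructions for fibered homeomorphisms of the torus. \emph{Trans. Amer. Math. Soc.} 361 (2009), 5851--5883.

\bibitem[Bje05]{Bj} K.~Bjerkl\"ov. Positive Lyapunov exponent and minimality for a class of one-dimensional quasi-periodic Schr\"odinger equations. \emph{Ergodic Theory Dynam. Systems} 25 (2005), 1015--1045.

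\bibitem[BJ02]{BJ} J.~Bourgain and S.~Jitomirskaya. Continuity of the Lyapunov exponent for quasiperiodic operators with analytic potential. \emph{J. Stat. Phys.} 108 (2002), 1203--1218.

\bibitem[BF02]{BF} V.~Buslaev and A.~Fedotov. On the difference equations with periodic coefficients. arXiv:math-ph/0206020.

\bibitem[DJKR04]{DJKR} S.~Datta, T.~J\"ager, G.~Keller and R.~Ramaswamy. On the dynamics of the critical Harper map. \emph{Nonlinearity} 17 (2004), 2315--2323.

\bibitem[DE86]{DE} A.~Douady and C.~Earle. Conformally natural extension of homeomorphisms of the circle. \emph{Acta Math.} 157 (1986), 23--48.

\bibitem[FK08]{FK} A.~Fedotov and F.~Klopp. Pointwise existence of the Lyapunov exponent for a quasi-periodic equation. arXiv:0803.1977.

\bibitem[FS13]{FS} A.~Fedotov and F.~Sandomirskiy. An exact renormalization formula for the Maryland model. arXiv:1311.6930.

\bibitem[Her83]{He} M.~Herman. Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2. \emph{Comment. Math. Helv.} 58 (1983), 453--502.

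\bibitem[JK03]{JK} T.~J\"ager and G.~Keller. The Denjoy type-of argument for quasiperiodically forced circle diffeomorphisms. arXiv:math/0312023.

\bibitem[Koc19]{Ko} H.~Koch. Golden mean renormalization for the almost Mathieu operator and related skew products. arXiv:1907.06804.

\bibitem[KK19]{KK} H.~Koch and S.~Koci\'c. Renormalization and universality of the Hofstadter spectrum. arXiv:1911.09172.

\bibitem[Rag72]{Ra} M.~S.~Raghunathan. \emph{Discrete Subgroups of Lie Groups}. Springer, 1972.

\bibitem[Thi97]{Th} Ph.~Thieullen. Ergodic reduction of random products of two-by-two matrices. \emph{J. Anal. Math.} 73 (1997), 19--64.

\bibitem[WM57]{WM} N.~Wiener and P.~Masani. The prediction theory of multivariate stochastic processes I. \emph{Acta Math.} 98 (1957), 111--150.

\end{thebibliography}

\end{document}
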